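# Degrees of Freedom of Bursty X and Interference Networks without Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Gaussian networks with $K$ transmitters and $L$ receivers whose links switch on and off at random, unknown to the transmitters. Let $W$ be the number of active links at a receiver. With $N$ antennas at every node, we show that the X network has exactly
$$N\max_{1\le m\le K}\frac{(L-1)\,\mathbb E\min(W,m)+m\,\mathcal P(W\ge1)}{m+L-1}$$
sum degrees of freedom (DoF), provided that the links into a receiver are not too often all on together. For independent $\mathrm{Ber}(p)$ links this covers $p^{K-1}\le 1/(K+L-1)$. We obtain a corresponding formula for the $K$-user interference channel, $K\ge3$. With permanent direct links and independent $\mathrm{Ber}(p)$ cross-links it reads $KN\max\{\frac12,(1-p)^{K-1}\}$, and it holds for every $p$. In both networks, Han–Kobayashi rate splitting over interference alignment is optimal. The converse rests on an extrapolation inequality for the entropy of randomly masked sums. We also find the leading-order DoF of large MIMO X networks for all antenna numbers, and we show that the X network formula can fail when $1-p$ is of order $1/K$.

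## I. Introduction

Interference alignment (IA) lets the throughput of a wireless network grow with its size. With single antennas and generic gains, the $K$-user interference channel (IC) has $K/2$ DoF, and the $K\times L$ X network has $KL/(K+L-1)$ DoF [2]–[4]. Both results assume a fixed topology. Under shadowing or blockage the topology is random, and without feedback one code must serve all of its realizations.

Yeh and Wang [1] studied this problem for two transmitters and two receivers. They found that IA leaves signal dimensions idle in some link states, and they filled these dimensions with public messages in the manner of Han and Kobayashi [5]. They called the combination HKIA. Their bounds meet for many parameters, but in general not when all nodes have equally many antennas and all links are equally bursty.

The large gains of IA appear only with many users. It is therefore natural to ask what replaces $K/2$ and $KL/(K+L-1)$ under burstiness, and whether HKIA is the right architecture for networks of any size.

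Our main contribution is an exact answer for both networks, with any number of users and with correlated links allowed. It requires a bound on the probability that all links into a receiver are on together. For a $K\times K$ X network with independent links, the answer covers $p\le0.72$ when $K=10$ and $p\le0.94$ when $K=100$. In the remaining window near $p=1$ we do not find the exact DoF. We bound it to within $\sqrt{\ln(K+L)}$ per antenna and show that the formula can be beaten there.

The difficulty in the converse is that a code may align some of the interference and make the rest decodable, in proportions that vary with the link state. We handle all such codes through one quantity: the entropy of the interference in one slot given the interference in all other slots. This quantity measures the signal space that the interference denies to a receiver. We show that it also limits the information that the interfering signals can carry.

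### Related Works

Bursty and binary fading interference channels with two users are studied in [6]–[10]. The converse in [1] builds on the state-sequence pairing of [7] and the contracted channel of [8]. The works [11]–[13] allow the transmitters to know the current topology. Real IA [4] extends to multiple antennas [16] and to finite-state compound networks with generic gains [14]; see [15] for non-bursty MIMO X networks. We know of no earlier exact DoF result for more than two mutually interfering users with independent link failures unknown to the transmitters.

Our achievability proof combines the HKIA idea of [1] with real IA. The converse borrows the extrinsic entropy of EXIT analysis [17], the slot-by-slot comparison of less noisy channels [18], and the averaging behind Han's inequalities [19]. The scheme near $p=1$ decodes sums of codewords, as in compute-and-forward [20].

Sections II and III give the model and the results, and Section IV the intuition. Sections V and VI prove the converse and the achievability of the exact formulas. Section VII treats the window near $p=1$ and general antenna numbers. Sections VIII and IX contain a discussion and concluding remarks.

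## II. Problem Formulation

There are $K\ge2$ transmitters with $M$ antennas each and $L\ge2$ receivers with $N$ antennas each. In slot $t$, Rx$j$ receives
$$Y_j[t]=\sum_{i=1}^K S_{ji}[t]H_{ji}X_i[t]+Z_j[t],$$
where $Z_j[t]$ is standard Gaussian noise and every codeword has average power at most $P$. The real matrices $H_{ji}$ are fixed and known to all nodes. All results hold for Lebesgue-almost every choice of these matrices.

The states $S_{ji}[t]\in\{0,1\}$ are i.i.d. in time and independent of the messages and the noise. Each receiver knows the states of its incoming links. Each codeword is a function of its transmitter's messages only. We consider two networks.

* **X network.** Tx$i$ has an independent message $M_{ji}$ of rate $R_{ji}$ for each Rx$j$. The vector $(S_{j1},\dots,S_{jK})$ is exchangeable and has the same law for all $j$. Its weight is $W$, and $\sigma\triangleq\mathcal P(W=K)$.
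* **Interference channel.** Here $L=K\ge3$, and only the messages $M_{jj}$ are present. The direct state $S_{jj}\sim\mathrm{Ber}(p_d)$ is independent of the $K-1$ cross states at Rx$j$. These are exchangeable and have the same law for all $j$. Their weight is $W$, and $\sigma\triangleq\mathcal P(W=K-1)$.

The sum DoF is $\eta\triangleq\limsup_{P\to\infty}C_{\rm sum}/(\frac12\log P)$, where $C_{\rm sum}$ is the sum capacity. Our lower bounds also hold for the lower limit. We use the following notation.

(i) $y\triangleq\mathcal P(W\ge1)$, $q\triangleq1-y$ and $\ell\triangleq L-1$.

(ii) For a sequence $V$ of block length $n$, $V^\rho$ is its restriction to a random set that contains each slot independently with probability $\rho$. All entropies are conditioned on the link states and on such random sets.

(iii) In the network arguments, rates and one-slot entropies are divided by $\frac N2\log P$, and block entropies by $\frac{nN}2\log P$. We write $A\lesssim B$ if $A\le B+o(1)$ as $n\to\infty$ and then $P\to\infty$.

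## III. Main Results

For the X network, define
$$\eta_{\rm X}\triangleq\max_{m\in\{1,\dots,K\}}\frac{\ell\,\mathbb E\min(W,m)+my}{m+\ell}.\tag{1}$$

**Theorem 1.** *The bursty X network with $M=N$ satisfies $\eta\ge N\eta_{\rm X}$, with equality if $KL\sigma\le\eta_{\rm X}$. In particular, equality holds for independent $\mathrm{Ber}(p)$ links with $p^{K-1}\le1/(K+L-1)$.*

The last statement follows from the first, because $m=K$ and $y\ge p$ give $\eta_{\rm X}\ge pKL/(K+L-1)$.

For the IC and $a\in[0,1]$, put
$$u=p_dqa+p_dy\min(a,1-a),$$
$$e_0=p_dq(1-a),\qquad e_1=p_dy(1-2a)^+,\qquad e_2=(1-p_d)y(1-a),$$
and define
$$\eta_{\rm IC}\triangleq\max_{0\le a\le1}\left[u+\min\left\{e_0+e_1,\ \frac{e_1+e_2}{K-1},\ \frac{e_0+e_1+e_2}K\right\}\right].\tag{2}$$

**Theorem 2.** *Consider the bursty IC with $K\ge3$ and $M=N$.*

*(i) We have $\eta\ge KN\eta_{\rm IC}$, with equality if $(K-1)\sigma\le y$.*

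*(ii) If $p_d=1$ and the cross-links are independent $\mathrm{Ber}(p)$, then for every $p\in[0,1]$,*
$$\eta=KN\max\left\{\tfrac12,\ (1-p)^{K-1}\right\}.$$

For independent $\mathrm{Ber}(p)$ cross-links, the condition in (i) holds if $p\le2/3$ or $p^{K-2}\le1/(K-1)$. It places no restriction on $p_d$.

The next theorem describes the window that Theorem 1 leaves out.

**Theorem 3.** *Consider the X network with $M=N$ and independent $\mathrm{Ber}(p)$ links.*

*(i) For every $p$, $\ \eta_{\rm X}\le\eta/N\le\eta_{\rm X}+\sqrt{\ln(K+L)}$.*

*(ii) If $K=L\ge11$ and $\frac12\le p^K<1$, then $\eta>N\eta_{\rm X}$.*

Thus for $K=L$, Theorem 1 excludes an interval of $p$ of length about $(\ln K)/K$, and an interval of length about $(\ln2)/K$ must be excluded.

**Theorem 4.** *Fix any $M$, $N$ and $p\in(0,1)$. As $\min(K,L)\to\infty$, the X network with independent $\mathrm{Ber}(p)$ links satisfies*
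$$\eta=(1+o(1))\left(\frac1{pKM}+\frac1{LN}\right)^{-1}.$$

Burstiness therefore discounts the transmit antennas by $p$ and leaves the receive antennas undiscounted. For $K=L$ the DoF per user tends to $pMN/(pM+N)$, which quantifies the loss of reciprocity observed in [1]. Table I summarizes the contrasts.

**Table I.** Sum DoF with single antennas.

| Network | Non-bursty | Bursty |
|---|---|---|
| X network, in the range of Theorem 1 | $KL/(K+L-1)$ | $\eta_{\rm X}$ |
| Large $K\times K$ X network | $\sim K/2$ | $\sim Kp/(1+p)$ |
| IC with permanent direct links | $K/2$ | $K\max\{\frac12,(1-p)^{K-1}\}$ |

## IV. The Number of Active Links and Its Consequences

### A. Alignment Must Be Sized in Advance

Give each message of the X network a fraction $a$ of the signal space. Align the messages intended for one receiver at all the other receivers. The interference then occupies at most $\ell a$, whichever links are on, while the desired signals need $Wa$.

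Since the transmitters do not know $W$, they choose a design value $m$ and set $a=1/(m+\ell)$. Slots with $W\ge m$ are full. Slots with $1\le W<m$ have spare space $(m-W)a$, which public messages can use.

For example, take $K=L=3$ and $p=\frac12$, with single antennas. With $m=2$, the aligned messages carry $33/32$ DoF and the public messages add $3/32$. Since $KL\sigma=9/8$, Theorem 1 shows that the total $9/8$ is optimal.

### B. Two Layers Suffice

In this scheme, a fraction $\rho$ of the slots of a transmitted signal has entropy at most an affine function of $\rho$. The slope comes from the aligned layer and the intercept from the public layer. The converse shows that *every* code obeys such an affine bound. Moreover, the slope is paid for as interference in each slot where interference is present, and the intercept is paid for once per block.

## V. The Upper Bound

We first remove the noise and collect three lemmas. We then prove the extrapolation inequality and apply it to each network.

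### A. Preliminaries

Let $V_{ji}[t]=\lfloor H_{ji}X_i[t]\rfloor$, rounded coordinatewise, and let $\bar Y_j[t]=\sum_iS_{ji}[t]V_{ji}[t]$. Each coordinate of $Y_j-\bar Y_j-Z_j$ is at most $K$ in magnitude. Hence, for any set $\mathcal M$ of messages,
$$I(\mathcal M;Y_j)\le I(\mathcal M;\bar Y_j)+h(Y_j-\bar Y_j)-h(Z_j)\lesssim I(\mathcal M;\bar Y_j).$$
We may therefore use $\bar Y_j$ in Fano's inequality. Two further facts are used repeatedly.

* An integer variable with second moment $\Pi$ has entropy at most $\frac12\log(2\pi e(\Pi+\frac1{12}))$. By Jensen's inequality, $\bar Y_j$ restricted to a class of states of probability $\pi$ has entropy $\lesssim\pi$.
* If $M\le N$, then $V_{ji}[t]$ determines $V_i[t]\triangleq(V_{1i}[t],\dots,V_{Li}[t])$ up to a bounded number of possibilities. Thus
$$H(V_{ji}^\rho)\le H(V_i^\rho)\lesssim H(V_{ji}^\rho).\tag{3}$$

The rest of this subsection and the next concern arbitrary finitely valued sequences $A_1,\dots,A_k$ of length $n$ with letters in $\mathbb Z^N$. Write $A[t]=(A_1[t],\dots,A_k[t])$.

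A *form* is a vector $s\in\{0,1\}^k$, and its value in slot $t$ is $\sum_is_iA_i[t]$. The all-ones form is $\mathbf 1$, and $\Omega$ is the set of all forms. For a set $\Phi$ of forms, $\Phi(A[t])$ is the list of their values.

An *observation* $O$ is a random set of forms. An independent copy $O[t]$ is drawn in each slot, independently of $A$. We write $\mathcal H(O)$ for the entropy of the whole sequence $(O[t](A[t]))_{t\le n}$, given the drawn sets. For $0\le x\le k$, let
$$F(x)\triangleq H(A^{x/k}).$$
This is $\mathcal H$ of the observation that equals $\Omega$ with probability $x/k$ and is empty otherwise.

**Lemma 1.** *Let $\mathcal A$ contain all possible values of the $A[t]$. Suppose that $\mathbb E\,H(O(B))\ge\mathbb E\,H(O'(B))-c$ for every finitely valued random $B\in\mathcal A$, where the expectations are over the observations. Then $\mathcal H(O)\ge\mathcal H(O')-nc$.*

*Proof.* Replace $O$ by $O'$ one slot at a time. At slot $t$, apply the hypothesis to the law of $A[t]$ given everything observed in the other slots. ∎

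Fix an observation $O$, and let $G_t$ denote everything it reveals outside slot $t$. Define the *extrinsic entropy*
$$\xi(\Phi)\triangleq\sum_{t=1}^nH(\Phi(A[t])\mid G_t).$$

**Lemma 2.** *If $O'$ is coupled with $O$ so that always $O'\supseteq O$, or so that always $O'\subseteq O$, then*
$$\mathcal H(O')\le\mathcal H(O)+\mathbb E\,\xi(O')-\mathbb E\,\xi(O).$$

*Proof.* Let $U_t$ and $U'_t$ be the two outputs in slot $t$. In the first case,
$$\mathcal H(O')-\mathcal H(O)=H(U'\mid U)\le\sum_tH(U'_t\mid U_t,G_t)=\mathbb E\,\xi(O')-\mathbb E\,\xi(O).$$
In the second case, the chain rule gives
$$\mathcal H(O)-\mathcal H(O')=H(U\mid U')\ge\sum_tH(U_t\mid U'_t,G_t)=\mathbb E\,\xi(O)-\mathbb E\,\xi(O').\qquad∎$$

By Lemma 2, any function $\rho\mapsto H(V^\rho)$ lies below a line through each point of its graph. It is therefore concave. It is also nondecreasing and vanishes at $0$.

Now let $k\ge2$. Let $g$ be a monotone submodular function on sets of forms that depends only on their real span and has $g(\emptyset)=0$. Both $\xi$ and $\Phi\mapsto H(\Phi(B))$ are of this kind. Let $\bar g$ be the average of $g$ over all permutations of the $k$ coordinates, and set
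$$\nu=\frac{\bar g(\Omega)}k,\qquad\alpha=\min\{\bar g(\mathbf 1),\nu\},\qquad\gamma=\frac{k\nu-\alpha}{k-1},$$
$$\kappa(\Phi)=\gamma\dim\operatorname{span}\Phi-(\gamma-\alpha)\,1\{\mathbf 1\in\operatorname{span}\Phi\}.$$
Note that $\alpha\le\nu\le\gamma$ and $\kappa(\Omega)=\bar g(\Omega)$.

**Lemma 3.** *For every form $s$, $\ \bar g(s)\ge\kappa(s)$ and $\bar g(s,\mathbf 1)\ge\kappa(s,\mathbf 1)$.*

*Proof.* This is immediate for $s=0$ and $s=\mathbf 1$. For any other $s$, the permutations of $s$ span $\mathbb R^k$. Some $k$ of them form a basis, so $\bar g(s)\ge\nu$. Some $k-1$ of them form a basis together with $\mathbf 1$, so
$$\frac{k\nu-\bar g(\mathbf 1)}{k-1}\le\bar g(s,\mathbf 1)-\bar g(\mathbf 1)\le\bar g(s).$$
If $\bar g(\mathbf 1)\le\nu$, this gives $\bar g(s)\ge\gamma$ and $\bar g(s,\mathbf 1)\ge\alpha+\gamma$. Otherwise $\alpha=\gamma=\nu$, and the left inequality gives $\bar g(s,\mathbf 1)\ge2\nu$. ∎

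Call an observation *simple* if its law is permutation invariant and its values are of the types $\emptyset$, $\{s\}$, $\{s,\mathbf 1\}$ and $\Omega$. Put $x(O)=\mathbb E\dim\operatorname{span}O$ and $\tau(O)=\mathcal P(\mathbf 1\in\operatorname{span}O)$. If $O$ is simple and $\tau(O)\le x(O)/k$, then Lemma 3 gives, for every $g$ as above,
$$\mathbb E\,g(O)\ge\gamma x(O)-(\gamma-\alpha)\tau(O)\ge\nu x(O)=\frac{x(O)}k\,g(\Omega).$$
By Lemma 1, every such observation satisfies
$$\mathcal H(O)\ge F(x(O)).\tag{4}$$

### B. Extrapolating the Entropy of the Interference

Let $S$ be an exchangeable random form of weight $W$, with $y=\mathcal P(W\ge1)$ and $\sigma=\mathcal P(W=k)$. Let $J=\mathcal H(\{S\})$, and let $\xi$ be the extrinsic entropy of the observation $\{S\}$.

**Proposition 1.** *Let $\mu\ge0$ be a function on $\{0,\dots,k\}$ with $\mu(0)=0$, and let $x=y+\mathbb E\,\mu(W)$. If $x\le k$, $\ k\sigma\le y$ and $k\sigma(1+\mu(k))\le x$, then*
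$$F(x)\le J+\mathbb E[\mu(W)\xi(S)].\tag{5}$$

*Proof.* Take $\nu,\alpha,\gamma,\kappa$ for $g=\xi$. We construct a simple observation $O\supseteq\{S\}$ with $x(O)=x$ and $\tau(O)\le x/k$.

*Case 1: $\alpha=\gamma$.* Independently of $S$, let $O=\Omega$ with probability $\theta$ and $O=\{S\}$ otherwise. Choose $\theta$ so that $\theta k+(1-\theta)y=x$. Then $\tau(O)=\theta+(1-\theta)\sigma\le x/k$, since $k\sigma\le y$.

*Case 2: $\alpha<\gamma$.* Here $\bar\xi(\mathbf 1)=\alpha$. Let $\tau=\min\{x/k,\ \sigma+x-y\}$. Both entries are at least $\sigma(1+\mu(k))$. Using an independent coin, enlarge the event $\{S=\mathbf 1\}$ to an event $T$ of probability $\tau$. Outside $T$ let $O=\{S\}$. On $T$ let $O=\Omega$ with probability $\theta$ and $O=\{S,\mathbf 1\}$ otherwise.

Then $\tau(O)=\tau$. At $\theta=0$ we have $x(O)=\tau+y-\sigma\le x$, with equality if $\tau=\sigma+x-y$. If instead $\tau=x/k$, then at $\theta=1$ we have $x(O)\ge k\tau=x$. So some $\theta$ gives $x(O)=x$.

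In both cases, every outcome satisfies
$$\bar\xi(O)-\bar\xi(S)\le\kappa(O)-\kappa(S).$$
For $O=\Omega$ this follows from Lemma 3. For $O=\{S,\mathbf 1\}$ with $S\ne\mathbf 1$, which occurs only in Case 2, the left side is at most $\bar\xi(\mathbf 1)=\alpha$ and the right side equals $\alpha$. Using (4), Lemma 2 and permutation invariance,
$$\begin{aligned}
F(x)-J&\le\mathbb E\,\kappa(O)-\mathbb E\,\kappa(S)\\
&=\gamma(x-y)-(\gamma-\alpha)(\tau(O)-\sigma)\\
&\overset{(a)}\le\gamma(x-y)-(\gamma-\alpha)\sigma\mu(k)\\
&=\mathbb E[\mu(W)\kappa(S)]\ \overset{(b)}\le\ \mathbb E[\mu(W)\xi(S)].
\end{aligned}$$
Step (a) uses $\alpha=\gamma$ in Case 1 and $\tau\ge\sigma(1+\mu(k))$ in Case 2. Step (b) is Lemma 3. ∎

**Proposition 2.** *Suppose that $y>0$ and $k\sigma\le y$, and let $a=\mathbb E\,\xi(S)/y$. Then $F(x)\le J+a(x-y)$ for all $x\in[0,k]$.*

*Proof.* For $x\ge y$, use (5) with $\mu(w)=x/y-1$ for $w\ge1$. For $x<y$, let $O=\{S\}$ with probability $x/y$ and $O=\emptyset$ otherwise. Then $x(O)=x$ and $\tau(O)=\sigma x/y\le x/k$, so (4) and Lemma 2 apply. ∎

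For independent links we also need a cruder bound, valid for every $p$.

**Lemma 4.** *Let $A_1,\dots,A_k$ be independent and let the $S_i$ be independent $\mathrm{Ber}(p)$. With $t_r=p(1-p)^{r-1}$,*
$$J\ge\frac1k\sum_{i=1}^k\sum_{r=1}^kH(A_i^{t_r}).$$

*Proof.* Let $U$ be the observed sequence. Then $J=\sum_rI(A_r;U\mid A_{r+1},\dots,A_k)$. Given $A_{r+1},\dots,A_k$, the sequence $U$ reveals $A_r$ in every slot whose first active link is $r$. Hence the $r$-th term is at least $H(A_r^{t_r})$. Now average over all orderings of the sources. ∎

### C. The Converse of Theorem 1

*Choosing the heavy slots.* Consider threshold functions $\lambda$ on $\{0,\dots,K\}$. Such a function is $0$ below some $m\in\{1,\dots,K\}$, is $1$ above $m$, and has $\lambda(m)\in[0,1]$. Put
$$x=\mathbb E[W(1-\lambda(W))],\qquad\pi=\mathbb E\,\lambda(W).$$
As the threshold rises, $x-y-\ell\pi$ moves continuously from $-Ly\le0$ to $\mathbb EW-y\ge0$. Choose $\lambda$ so that
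$$x=y+\ell\pi.\tag{6}$$
For every real $m'\ge1$ we have $\mathbb E\min(W,m')\le x+m'\pi$, with equality at $m'=m$. Hence
$$\frac{\ell\,\mathbb E\min(W,m')+m'y}{m'+\ell}\le x,\tag{7}$$
with equality at $m'=m$. Thus $x=\eta_{\rm X}$.

At each receiver, mark a slot *heavy* with probability $\lambda(W)$, using independent coins, and *light* otherwise. The probability that a given link is on and the slot is light is $\rho=x/K$.

*Two bounds at each receiver.* Let $M_j=(M_{j1},\dots,M_{jK})$ and $R_j=\sum_iR_{ji}$. Define
$$J_j=H(\bar Y_j\mid M_j),\qquad\Delta_j=H(\bar Y_j^{\rm heavy}\mid\bar Y_j^{\rm light},M_j),\qquad I_{ji}=I(M_{ji};V_{ji}^\rho).$$
Fano's inequality gives
$$R_j\lesssim y-J_j,\tag{8}$$
$$R_j\lesssim I(M_j;\bar Y_j^{\rm light})+\pi-\Delta_j\le\sum_iI_{ji}+\pi-\Delta_j.\tag{9}$$
The last step gives the receiver each active $V_{ji}$ separately in the light slots, and uses the independence of the transmitters.

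*Applying the extrapolation inequality.* Condition on a value of $M_j$, and apply Proposition 1 with $k=K$, $A_i=V_{ji}$ and $\mu=\ell\lambda$. Its hypotheses hold because $x\le K$, $\ 1+\mu(K)\le L$ and $KL\sigma\le x\le Ly$.

Next apply Lemma 2 to the observation that discards the heavy slots. It bounds $\mathbb E[\lambda(W)\xi(S)]$ by the entropy of the heavy slots given the light ones. Averaging over $M_j$, and using the independence of the transmitters again, we obtain
$$\sum_iH(V_{ji}^\rho\mid M_{ji})\le J_j+\ell\Delta_j.\tag{10}$$

*Combining the receivers.* Add (8) to $\ell$ times (9), and use (6) and (10):
$$LR_j\lesssim x+\sum_i\left[\ell I_{ji}-H(V_{ji}^\rho\mid M_{ji})\right]=x+\sum_i\left[LI_{ji}-H(V_{ji}^\rho)\right].\tag{11}$$
The messages of Tx$i$ are independent, so
$$\sum_jI_{ji}\le\sum_jI(M_{ji};V_i^\rho)\le H(V_i^\rho).\tag{12}$$
By (3) and (12), the brackets on the right of (11), summed over $j$, are $\lesssim0$ for each $i$. Hence $\sum_jR_j\lesssim x=\eta_{\rm X}$. ∎

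### D. The Converse of Theorem 2

The case $y=0$ is trivial, so assume $y>0$. Put $k=K-1$. Let $J_j$ be the entropy of the interference $\sum_{i\ne j}S_{ji}V_{ji}$ at Rx$j$. Let $R$, $J$ and $f(\rho)$ be the averages over the users of $R_{jj}$, $J_j$ and $H(V_{jj}^\rho)$.

*Part (i).* Apply Proposition 2 to the interference at each receiver with $x=k\rho$, and let $a$ be the average of the slopes. By (3),
$$f(\rho)\lesssim c+a\rho,\qquad c\triangleq(J-ay)/k.\tag{13}$$
The case $x=0$ shows that $c\ge0$, and $J\lesssim y$ shows that $a\lesssim1$. Passing to a subsequence, we may treat $a\in[0,1]$ and $c\ge0$ as constants.

Giving each receiver its interference yields
$$R\lesssim f(p_d)\lesssim c+ap_d.\tag{14}$$

We also have $R_{jj}\lesssim H(\bar Y_j)-J_j$. Split the slots into those with the desired signal alone, those with both signals, and those with interference alone. By Lemma 2, the last class has entropy at most $J-p_day$ on average. Hence
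$$R\lesssim\min\{p_dq,\ c+ap_dq\}+p_dy+\min\{(1-p_d)y,\ J-p_day\}-J.$$
With $z=R-u$ and $J=ay+kc$, this reads
$$z\lesssim e_1+\min(e_0,c)-(kc-e_2)^+.\tag{15}$$

Moreover $z\lesssim c$. For $a\le\frac12$ this follows from (14), since then $u=ap_d$. For $a>\frac12$ it follows from (15), since then $e_1=0$. Therefore
$$z\lesssim e_0+e_1,\qquad kz\lesssim z+(k-1)c\lesssim e_1+e_2,\qquad Kz\lesssim z+kc\lesssim e_0+e_1+e_2.$$
This proves $R\lesssim\eta_{\rm IC}$.

*Part (ii).* When $p_d=1$ we have $e_2=0$. For $a\le\frac12$, the objective in (2) is at most $a+y(1-2a)/k\le\frac12$. For $a\ge\frac12$ it equals $qa+y(1-a)$. Thus $\eta_{\rm IC}=\max\{\frac12,q\}$.

If $p\le\frac12$, then $kp^k\le p\le y$, and part (i) applies.

Let $p>\frac12$, so that $q<y$. Let $s\ge0$ be a supergradient of the concave function $f$ at $p$. Its increments on $[0,p]$ have slope at least $s$. In Lemma 4 we have $t_1=p$, $\ t_k\ge q$ and $\sum_rt_r=y$. Since $k\ge2$,
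$$J\gtrsim\sum_rf(t_r)\ge f(p)+f(q)+s(y-p-q).$$
Combining this with $R\lesssim f(q)+y-J$ gives
$$R\lesssim y-f(p)-s(y-p-q).\tag{16}$$
If $s\ge\frac12$, then $f(p)\ge sp$ and (16) give $R\lesssim y-s(y-q)\le\frac12$. If $s<\frac12$, add $R\lesssim f(1)\le f(p)+s(1-p)$ to (16). This gives $2R\lesssim y+2qs\le1$. ∎

## VI. Achievability Schemes for Theorems 1 and 2

### A. The Aligned Layer and the Public Layer

The private signals consist of *bundles* of signal directions. Each bundle takes a fraction $a$ of the signal space. In a given state, a receiver sees $w$ desired bundles and $b$ interfering bundles:

* In the X network, $w=W$ and $b=\ell\cdot1\{W\ge1\}$.
* In the IC, $w=S_{jj}$ and $b=1\{W\ge1\}$.

The following lemma is proved in Appendix A. It does not use the law of the states.

**Lemma 5.** *Let $M=N$, $a\in(0,1]$ and $\epsilon>0$. There are independent discrete symbols, one per message, and private inputs of power at most $P/2$ that each transmitter forms from its own symbols, with the following property. Let $D_j$ denote the symbols intended for Rx$j$, and $\tilde Y_j$ its noiseless received private signal. For large $P$ and every state with $ba\le1$,*
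$$H(\tilde Y_j)\le(w+b)a+\epsilon,\qquad I(D_j;\tilde Y_j+Z_j)\ge\min\{wa,1-ba\}-\epsilon.$$

Each transmitter adds an independent public input $U_i\sim\mathcal N(0,\frac P{2N}I)$, and all codebooks are i.i.d. Each receiver first decodes all public messages and subtracts them. It then decodes its own private messages. Both steps are multiple-access channels in which the remaining signals act as noise.

In a state where a set $\mathcal B$ of transmitters contains an active one,
$$I(U_{\mathcal B};Y_j\mid U_{\mathcal B^c})\ge I(U_{\mathcal B};Y_j\mid U_{\mathcal B^c},\tilde Y_j)-H(\tilde Y_j)\gtrsim1-(w+b)a-\epsilon.\tag{17}$$
Among $k$ exchangeable links with weight $W\ge1$, a uniformly chosen active link is uniform over all $k$ links. Hence, given $W\ge1$, a fixed set of $r$ links contains an active one with probability at least $r/k$. Below we let $\epsilon\to0$.

### B. The X Network

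Take $a=1/(m+\ell)$. By Lemma 5, the private messages deliver a sum rate of $a\,\mathbb E\min(W,m)$ to each receiver.

Let $e=a\,\mathbb E[(m-W)^+1\{W\ge1\}]$. By (17), any $r$ transmitters can have a total public rate of $re/K$ at any receiver. So each transmitter can send public rate $e/K$, which we count as part of its message to Rx1. The total is
$$La\,\mathbb E\min(W,m)+e=a\left[\ell\,\mathbb E\min(W,m)+my\right].$$
Maximizing over $m$ completes the proof of Theorem 1. ∎

### C. The Interference Channel

By Lemma 5, each user has private rate $u$. Give each user public rate $c$. By (17), it suffices that for $0\le r\le K-1$,
$$rc\le\frac r{K-1}(e_1+e_2),\qquad(r+1)c\le e_0+e_1+\frac r{K-1}e_2.$$
The first constraint is for sets of $r$ interferers, and the second for $r$ interferers together with the desired transmitter. Both are linear in $r$, so only the endpoints matter. These give the minimum in (2), which completes the proof of Theorem 2. ∎

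## VII. Proof of Theorems 3 and 4

### A. A Bound for Every $p$

Consider the X network with independent $\mathrm{Ber}(p)$ links, $p>0$, and any $M,N$. Suppose that constants $\beta\ge0$ and $\beta'\ge1$ satisfy, for all $j$ and all $i$ respectively,
$$J_j\gtrsim\beta\sum_iH(V_{ji}^p\mid M_{ji}),\qquad\sum_jH(V_{ji}^p)\gtrsim\beta'H(V_i^p).\tag{18}$$
Giving Rx$j$ the messages of the other transmitters shows that $R_{ji}\lesssim I(M_{ji};V_{ji}^p)$. Using (12) with $\rho=p$ twice,
$$\sum_jH(V_{ji}^p\mid M_{ji})\gtrsim(\beta'-1)H(V_i^p)\gtrsim(\beta'-1)\sum_jR_{ji}.$$
Summing (8) over the receivers now gives
$$\frac\eta N\le\frac{Ly}{1+\beta(\beta'-1)}.\tag{19}$$
Lemma 4 and concavity always allow $\beta=y/(Kp)$. For $M\le N$, (3) allows $\beta'=L$.

*Proof of Theorem 3(i).* By Theorem 1 we may assume $p^{K-1}>1/(K+L-1)$. Then
$$K(1-p)\le2(K-1)\ln(1/p)\le2\ln(K+L).$$
Put $m'=Kp/y\ge\mathbb EW$. The bound (19) becomes $\eta/N\le LKp/(m'+\ell)$, while (7) gives
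$$\eta_{\rm X}\ge\frac{LKp-\ell\,\mathbb E(W-m')^+}{m'+\ell}.$$
The gap is at most $\mathbb E(W-\mathbb EW)^+\le\frac12\sqrt{Kp(1-p)}\le\sqrt{\ln(K+L)}$. ∎

### B. Decoding Sums Beats the Formula near $p=1$

Assume the hypotheses of Theorem 3(ii), and let $a=1/(K+\ell)$. We have $(\mathbb EW-y)/(K+\ell)<\frac12\le\sigma$, so (6) is solved by a threshold with $m=K$. Hence
$$\eta_{\rm X}=a(\ell Kp+Ky)\le a\left[LKp+K(1-p)\right].\tag{20}$$

*Encoding.* Superpose $L+2$ copies of the construction in Appendix A, each with bundle size $a_0=a/(L+1)$ and its own parameters $\omega_j$. All transmitters use the first $L+1$ copies, which form the *base layer*. Only Tx1 and Tx2 use the last copy, the *coded layer*.

In the coded layer, each digit runs, over a block of $n_0$ slots, through the values at $1,\dots,n_0$ of a polynomial of degree less than $k_0$. The coefficients of the polynomial carry the data. This enlarges the digits by a factor independent of $P$, so the minimum distance argument of Appendix A is unaffected. It shows that a receiver can recover all coefficients in any slot with at most $1/a_0=(L+1)(K+\ell)$ bundles.

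*Decoding.* A slot with $W\le K-1$ has at most
$$(L+1)(K-1+\ell)+(2+\ell)=(L+1)(K+\ell)$$
bundles, so it is decoded directly.

Whenever links 1 and 2 are both on, each received coefficient of the coded layer is the same fixed sum of digits. It is therefore the value of a polynomial of degree less than $k_0$. Slots with both of these links on and $W<K$ have probability $p^2-p^K$. From $k_0$ such slots the receiver interpolates all the polynomials. It then cancels the coded layer in the slots with $W=K$, and decodes the base layer there.

*Rate.* Let $P\to\infty$, and then let $n_0\to\infty$ with $k_0/n_0$ just below $p^2-p^K$. Outer multiple-access codes over the blocks give
$$\frac\eta N\ge a\left[LKp+\frac{2L}{L+1}(p^2-p^K)\right].\tag{21}$$
By the inequality of arithmetic and geometric means,
$$p^2-p^K=(1-p)\sum_{r=2}^{K-1}p^r\ge(1-p)(K-2)\,2^{-(K+1)/(2K)}.$$
So (21) exceeds (20) if $2(K-2)/(K+1)>2^{(K+1)/(2K)}$. At $K=11$ this reads $3/2>2^{6/11}$, which is true. The left side increases with $K$ and the right side decreases. This proves Theorem 3(ii). ∎

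### C. Large MIMO Networks

For the lower bound in Theorem 4, treat every antenna as a separate node. This gives a $KM\times LN$ single-antenna X network in which each receiver has $MW$ active links. Lemma 5 with $a=1/(pKM+LN-1)$ and the law of large numbers give
$$\eta\ge LNa\,\mathbb E\min(MW,pKM)=(1-o(1))\frac{pKM\cdot LN}{pKM+LN}.$$

For the upper bound, (18) holds with the following constants. The two entries not already justified are proved in Appendix B.

| | $\beta$ | $\beta'$ |
|---|---|---|
| $M=N$ | $y/(Kp)$ | $L$ |
| $M<N$ | $(1-o(1))\,N/(pKM)$ | $L$ |
| $M>N$ | $y/(Kp)$ | $LN/M$ |

In each case $\beta(\beta'-1)=(1-o(1))\,LN/(pKM)$, so (19) matches the lower bound. ∎

## VIII. Discussion

### A. The Role of the All-Ones State

The conditions on $\sigma$ arise because the all-ones state always delivers the same linear combination of the inputs. They disappear under a slight additional uncertainty. Suppose that each active link also carries an independent fair sign, known only to its receiver. Then **the formulas of Theorems 1 and 2(i) are exact for every exchangeable law**.

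To see this, use forms in $\{0,\pm1\}^k$ and average $g$ over signed permutations. The orbit of every nonzero form spans $\mathbb R^k$, so $\bar g(s)\ge\nu$. We may thus take $\alpha=\gamma=\nu$ and use only Case 1 of Proposition 1. In that case (4) needs no condition on $\tau$. The rest of the converse is unchanged, and signs do not affect the alignment in Appendix A.

### B. What Remains Open

Without random signs, the exact DoF in the window of Theorem 3 is unknown. Theorem 3(ii) suggests that it involves a choice of which sums of codewords to decode. Also open are the full DoF regions of these networks and exact formulas for finite networks with $M\ne N$. Our X network model is exchangeable, so it does not include the two-user model of [1] with $p_c\ne p_d$.

## IX. Conclusion

We have determined the sum DoF of bursty X networks and interference channels with any number of users, unless the links into a receiver are too often all on together. The answer depends on the link statistics only through the number of active links and, for the IC, the direct-link probability. One aligned layer and one public layer achieve it, so the HKIA architecture of [1] is optimal far beyond two users. When link failures are very rare, decoding sums of codewords can exceed the X network formula.

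## Appendix A: Proof of Lemma 5

We use the following consequence of the Kleinbock–Margulis theorem on extremal manifolds [21, Theorem A], applied to the ratios $\varphi_i/\varphi_1$.

**Fact 1.** *Let $\varphi_1,\dots,\varphi_d$ be real rational functions of several variables, linearly independent over $\mathbb R$. At almost every point there is $c>0$ such that $|\sum_iz_i\varphi_i|\ge c\|z\|_\infty^{-d}$ for all nonzero $z\in\mathbb Z^d$.*

*Directions for the X network.* Introduce real parameters $g_{ji}$ and $\omega_j$. The *generators* for Rx$j$ are the entries of the matrices $g_{ji}H_{j'i}H_{ji}^{-1}$, over all $i$ and all $j'\ne j$. Let $\mathcal V_j(r)$ consist of $\omega_j$ times the monomials in these generators with all exponents less than $r$. Put $v=|\mathcal V_j(r)|$ and $v^+=|\mathcal V_j(r+1)|$. Then $v^+/v\to1$ as $r\to\infty$.

Fix a small $\delta>0$, and let $Q=\lfloor P^{(1-\delta)a/(2v)}\rfloor$. Each of the $N$ entries of the symbol $D_{ji}$ is a combination of the directions in $\mathcal V_j(r)$, with independent uniform digits from $\{0,\dots,Q-1\}$. Tx$i$ sends
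$$c_0\frac{\sqrt P}Q\sum_jg_{ji}H_{ji}^{-1}D_{ji},$$
where the constant $c_0$ enforces the power constraint.

Consider one antenna of Rx$j$. An active Tx$i$ contributes one entry of $D_{ji}$ along the desired bundle $g_{ji}\mathcal V_j(r)$. All signals intended for Rx$j'$, $j'\ne j$, lie along the interfering bundle $\mathcal V_{j'}(r+1)$, with integer coefficients of size $O(Q)$.

For each $j$, the $g_{ji}$ and the generators for Rx$j$ are algebraically independent, because the matrices $H_{j'i}$ are free. Bundles belonging to different receivers carry different factors $\omega_j$. Hence all the directions at Rx$j$ are linearly independent rational functions. By Fubini's theorem, for almost every channel we can fix the parameters so that Fact 1 holds for every $r$ and every subfamily of these directions.

*Directions for the IC.* Use one parameter $g$ and one monomial set $\mathcal V(r)$, generated by the entries of $gH_{ji}H_{ii}^{-1}$ for $j\ne i$. Tx$i$ sends $c_0(\sqrt P/Q)\,gH_{ii}^{-1}D_{ii}$. The desired bundle is $g\mathcal V(r)$ and the interfering bundle is $\mathcal V(r+1)$. These directions are linearly independent for the same reason.

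*The entropy bound.* Each antenna has at most $wv+bv^+$ coefficients of size $O(Q)$. Each coefficient carries at most $(1-\delta)a/v+o(1)$ DoF. This gives the first inequality for large $r$.

*The information bound.* Suppose that at most $d\le v/a+b(v^+-v)$ coefficients are unknown at an antenna. By Fact 1, the received points are separated by at least a constant times $\sqrt P\,Q^{-d-1}$. For large $r$ this grows as a positive power of $P$. So the unknown coefficients can be recovered with vanishing error probability.

Now reveal all but $\lfloor v\min(w,1/a-b)\rfloor$ of the active desired digits at each antenna. Call the revealed digits $D''$ and the others $D'$. Then $I(D_j;\tilde Y_j+Z_j)\ge I(D';\tilde Y_j+Z_j\mid D'')$, and $D'$ is recoverable given $D''$. Fano's inequality gives the second inequality for small $\delta$ and large $r$. ∎

## Appendix B: Proof of (18) for $M\ne N$

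### 1) The constant $\beta$ for $M<N$

Fix $j$, and let $r=\lceil KM/N\rceil+\lceil\sqrt K\rceil$. Stack $r$ independent copies of $[S_{j1}H_{j1}\ \cdots\ S_{jK}H_{jK}]$. Let $\theta$ be the probability that the stacked matrix has full column rank.

First consider special channel matrices. Number the transmit antennas consecutively, and connect antenna $e$ only to receive antenna $e\bmod N$. The stacked matrix splits into $N$ blocks, each with $r$ rows and at most $\lceil KM/N\rceil$ columns. Since $M<N$, the columns of a block belong to distinct transmitters, so its entries are independent $\mathrm{Ber}(p)$.

A vector in a given $d$-dimensional subspace is determined by some $d$ of its coordinates. A random column therefore lies in that subspace with probability at most $\max(p,1-p)^{r-d}$. It follows that
$$\theta\ge1-KM\max(p,1-p)^{\sqrt K}.$$
The same bound holds for almost every channel, since a minor that is nonzero for the special matrices is nonzero almost everywhere.

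When the rank is full, the $r$ outputs determine any $B=(\lfloor H_{j1}x_1\rfloor,\dots,\lfloor H_{jK}x_K\rfloor)$ up to a bounded number of possibilities. By subadditivity, for any finitely valued random $B$ of this form,
$$r\,\mathbb E\,H\Big(\sum_iS_{ji}B_i\Big)\ge\theta H(B)-c,$$
with $c$ independent of the law of $B$. Lemma 1 and concavity now give, for large $K$,
$$J_j\gtrsim\sum_iH(V_{ji}^{\theta/r}\mid M_{ji})\ge\frac\theta{rp}\sum_iH(V_{ji}^p\mid M_{ji}).$$
Finally, $\theta/(rp)=(1-o(1))\,N/(pKM)$.

### 2) The constant $\beta'$ for $M>N$ and $L\ge M$

We use the following case of the entropic Brascamp–Lieb inequality [22], [23].

**Fact 2.** *Let $B_1,\dots,B_M:\mathbb R^M\to\mathbb R^N$ be surjective linear maps with $\sum_j\dim B_jU\ge N\dim U$ for every subspace $U$. Then there is a constant $c$ such that $Nh(X)\le\sum_jh(B_jX)+c$ for every $X$ with a bounded, compactly supported density.*

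The subspace condition holds for the $M$ projections onto $N$ cyclically consecutive coordinates. Indeed, $U$ projects isomorphically onto some $\dim U$ coordinates, and each coordinate is used $N$ times. This argument is valid over $\mathbb C$. The complex tuples that violate the condition form a Zariski closed set, because Grassmannians are projective. So the condition holds for almost every real tuple.

Given a finitely valued $X$, apply Fact 2 to $\lfloor X\rfloor$ plus an independent vector uniform on $[0,1)^M$. This sum has differential entropy $H(\lfloor X\rfloor)$, and its image under $H_{ji}$ is within a bounded distance of $\lfloor H_{ji}X\rfloor$. Averaging over all sets of $M$ receivers gives
$$\sum_{j=1}^LH(\lfloor H_{ji}X\rfloor)\ge\frac{LN}MH(\lfloor X\rfloor)-c'\ge\frac{LN}MH\big((\lfloor H_{ji}X\rfloor)_j\big)-c''.$$

For any set of slots, apply this inequality in each slot $t$ of the set, conditioned on the values of $V_i$ in its earlier slots. Sum over $t$, and use the chain rule and the fact that conditioning reduces entropy. Averaging over the set gives $\sum_jH(V_{ji}^p)\gtrsim\frac{LN}MH(V_i^p)$. ∎

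## References

[1] S.-Y. Yeh and I-H. Wang, "Degrees of freedom of the bursty MIMO X channel without feedback," arXiv:1611.07630.

[2] V. R. Cadambe and S. A. Jafar, "Interference alignment and degrees of freedom of the K-user interference channel," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[3] V. R. Cadambe and S. A. Jafar, "Degrees of freedom of wireless X networks," arXiv:0711.2824.

[4] A. S. Motahari, S. Oveis Gharan, M. A. Maddah-Ali, and A. K. Khandani, "Real interference alignment: Exploiting the potential of single antenna systems," arXiv:0908.2282.

[5] T. S. Han and K. Kobayashi, "A new achievable rate region for the interference channel," *IEEE Trans. Inf. Theory*, vol. 27, 1981.

[6] N. Khude, V. Prabhakaran, and P. Viswanath, "Harnessing bursty interference," in *Proc. IEEE ITW*, 2009.

[7] I-H. Wang, C. Suh, S. Diggavi, and P. Viswanath, "Bursty interference channel with feedback," in *Proc. IEEE ISIT*, 2013.

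[8] A. Vahid, M. A. Maddah-Ali, A. S. Avestimehr, and Y. Zhu, "Binary fading interference channel with no CSIT," arXiv:1405.0203.

[9] Y. Zhu and D. Guo, "Ergodic fading Z-interference channels without state information at transmitters," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[10] G. Villacrés, T. Koch, A. Sezgin, and G. Vazquez-Vilar, "Robust signaling for bursty interference," arXiv:1809.02022.

[11] S.-Y. Yeh and I-H. Wang, "Degrees of freedom of the bursty MIMO X channel with instantaneous topological information," arXiv:1805.02527.

[12] H. Sun, C. Geng, and S. A. Jafar, "Topological interference management with alternating connectivity," in *Proc. IEEE ISIT*, 2013.

[13] A. El Gamal and V. V. Veeravalli, "Dynamic interference management," arXiv:1312.0040.

[14] T. Gou, S. A. Jafar, and C. Wang, "On the degrees of freedom of finite state compound wireless networks," arXiv:0909.4177.

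[15] H. Sun, C. Geng, T. Gou, and S. A. Jafar, "Degrees of freedom of MIMO X networks: Spatial scale invariance, one-sided decomposability and linear feasibility," arXiv:1207.6137.

[16] M. Zamanighomi and Z. Wang, "Multiple-antenna interference network with receive antenna joint processing and real interference alignment," arXiv:1304.4567.

[17] A. Ashikhmin, G. Kramer, and S. ten Brink, "Extrinsic information transfer functions: Model and erasure channel properties," *IEEE Trans. Inf. Theory*, vol. 50, 2004.

[18] J. Körner and K. Marton, "Comparison of two noisy channels," in *Topics in Information Theory*, North-Holland, 1977.

[19] T. S. Han, "Nonnegative entropy measures of multivariate symmetric correlations," *Inform. Control*, vol. 36, 1978.

[20] B. Nazer and M. Gastpar, "Compute-and-forward: Harnessing interference through structured codes," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

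[21] D. Y. Kleinbock and G. A. Margulis, "Flows on homogeneous spaces and Diophantine approximation on manifolds," *Ann. of Math.*, vol. 148, 1998.

[22] J. Bennett, A. Carbery, M. Christ, and T. Tao, "The Brascamp–Lieb inequalities: Finiteness, structure and extremals," *Geom. Funct. Anal.*, vol. 17, 2008.

[23] E. A. Carlen and D. Cordero-Erausquin, "Subadditivity of the entropy and its relation to Brascamp–Lieb type inequalities," *Geom. Funct. Anal.*, vol. 19, 2009.
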